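\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cf}{\mathcal C}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\wt}{\mathsf{wt}}
\renewcommand{\arraystretch}{1.3}

\title{Permutations, Prefixes, Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much does it take to prove the fourteen-parameter continued fraction
of Blitvi\'c and Steingr\'imsson? We extend their weight from permutations
to words of distinct positive integers and delete the last letter. This
gives a three-term recurrence, from which the continued fraction follows
by division. The proof uses no encoding by lattice paths and no outside
result. It applies unchanged to the first master continued fraction of
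Sokal and Zeng. One more paragraph gives a version that counts cycles,
containing a conjecture of Sokal and Zeng first proved by Deb.
\end{abstract}

\section{Introduction}

The moments of the exponential law count permutations, and many other
probability laws arise when permutations are counted with weights.
Blitvi\'c and Steingr\'imsson \cite{BS21} gathered a large family of such
laws, both classical and noncommutative, in one generating function.

\begin{definition}\label{def-cf}
Write $[k]_{a,b}=\sum_{j=1}^{k}a^{k-j}b^{j-1}$, so that $[0]_{a,b}=0$.
Given $a,b,c,d,f,g,h,\ell,p,r,s,t,u,w$, put
\[
\alpha_k=uw^k+s[k]_{a,b}+t[k]_{f,g},\qquad
\beta_k=pr\,[k]_{c,d}\,[k]_{h,\ell},
\]
and
\begin{equation}\label{eq-cf}
\cf(z)=\cfrac{1}{1-\alpha_0z-\cfrac{\beta_1z^2}
{1-\alpha_1z-\cfrac{\beta_2z^2}{\ddots}}}\,.
\end{equation}
\end{definition}

Their main theorem, restated below as Theorem~\ref{thm-main}, says that
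$\cf$ enumerates permutations by fourteen statistics built from
excedances and inversions. They prove it with a bijection of
Foata--Zeilberger type \cite{FZ90} onto labeled Motzkin paths, followed by
Flajolet's theorem \cite{Fla80}. Sokal and Zeng \cite{SZ22} independently
obtained a more general identity by the same route. The work in these
proofs lies in showing that a permutation gives a legal labeled path and
that every such path comes from exactly one permutation.

We avoid that work by counting prefixes of permutations as well. The
weight of a permutation is a product over its places, and each factor can
be written so that it refers to no later letter. Prefixes therefore have
weights of their own. In a prefix of length $n$, the letters larger than
$n$ matter only through their relative order. Hence the total weight of
the prefixes with a given set of such letters depends only on the size of
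that set, and deleting the last letter changes this size by at most one.

The resulting recurrence is the classical Stieltjes tableau of $\cf$, and
the division that turns it into a continued fraction goes back to Euler
and Gauss (see \cite{Sok22}). The factors attached to the places are the
path labels of \cite{BS21}. Our contribution is the family of weighted
words for which the recurrence can be read off directly.

\begin{center}---------\end{center}

Section~\ref{sec-def} states the theorem and the recurrence, and
Section~\ref{sec-ext} states two extensions. Section~\ref{sec-proof}
contains the proofs and a comparison with earlier ones. The whole proof of
Theorem~\ref{thm-main} consists of Definition~\ref{def-words} and
Sections~\ref{sec-prelim} and~\ref{sec-delete}.

\section{Definitions and the Main Theorem}\label{sec-def}

Let $\Sn$ be the set of permutations of $[n]=\{1,\dots,n\}$. We identify
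$\sigma\in\Sn$ with the word $\sigma(1)\dots\sigma(n)$.

\begin{definition}\label{def-stats}
A place $i$ is an \emph{excedance}, a \emph{fixed point} or an
\emph{anti-excedance} of $\sigma$ according as $\sigma(i)>i$,
$\sigma(i)=i$ or $\sigma(i)<i$. Their numbers are $\st{exc}$, $\st{fp}$
and $\st{aexc}$. An excedance $i$ is \emph{linked} if $\sigma^{-1}(i)<i$,
and an anti-excedance $i$ is \emph{linked} if $\sigma^{-1}(i)>i$. Their
numbers are $\st{le}$ and $\st{lae}$. The other nine statistics count
pairs $(i,j)$:
\[
\begin{array}{lll}
\text{condition on }(i,j)&\text{all such pairs}&\text{refinement}\\\hline
i<j<\sigma(j)<\sigma(i)&\st{ie}&\st{ile}\text{: those with $j$ linked}\\
i<j<\sigma(i)<\sigma(j)&\st{nie}&\st{nile}\text{: those with $j$ linked}\\
\sigma(j)<\sigma(i)<i<j&\st{iae}&\st{ilae}\text{: those with $i$ linked}\\
\sigma(i)<\sigma(j)<i<j&\st{niae}&\st{nilae}\text{: those with $i$ linked}\\
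i<j=\sigma(j)<\sigma(i)&\st{iefp}&
\end{array}
\]
With all statistics evaluated at $\sigma$, let
\begin{align*}
\wt(\sigma)={}&a^{\st{ile}}\,b^{\st{nile}}\,c^{\st{ie}-\st{ile}}\,
d^{\st{nie}-\st{nile}}\,f^{\st{ilae}}\,g^{\st{nilae}}\,
h^{\st{iae}-\st{ilae}}\,\ell^{\st{niae}-\st{nilae}}\\
&\times p^{\st{exc}-\st{le}}\,r^{\st{aexc}-\st{lae}}\,
s^{\st{le}}\,t^{\st{lae}}\,u^{\st{fp}}\,w^{\st{iefp}}.
\end{align*}
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{BS21}}]\label{thm-main}
As formal power series in $z$,
\[
\cf(z)=\sum_{n\ge0}\sum_{\sigma\in\Sn}\wt(\sigma)\,z^n.
\]
\end{theorem}

We treat the parameters as indeterminates. The coefficients on both sides
are polynomials in them, so the theorem for arbitrary real parameters
follows by substitution.

\begin{definition}\label{def-words}
A \emph{word} of length $n$ is a sequence $x=x_1\dots x_n$ of distinct
positive integers. A letter of $x$ is \emph{large} if it exceeds $n$. At
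place $i$, a positive integer is \emph{used} if it is one of
$x_1,\dots,x_{i-1}$, and \emph{free} otherwise.
\begin{itemize}
\item If $x_i\ge i$, let $\lambda$ count the used integers above $x_i$,
and $\mu$ the used integers strictly between $i$ and $x_i$.
\item If $x_i<i$, let $\lambda$ count the free integers below $x_i$,
and $\mu$ the free integers strictly between $x_i$ and $i$.
\end{itemize}
The \emph{factor} at place $i$ is
\begin{equation}\label{eq-factors}
\begin{array}{l|ccc}
&x_i>i&x_i=i&x_i<i\\\hline
i\text{ free}&p\,c^\lambda d^\mu&u\,w^\lambda&t\,f^\lambda g^\mu\\
i\text{ used}&s\,a^\lambda b^\mu&\text{impossible}&r\,h^\lambda\ell^\mu
\end{array}
\end{equation}
and the \emph{weight} $W(x)$ is the product of the $n$ factors. Let
$m_{n,k}$ be the total weight of the words of length $n$ whose set of
large letters is $\{n+1,\dots,n+k\}$, and let $m_{n,-1}=0$.
\end{definition}

For example, the factors of the permutation $597126843$ are
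\[
p,\quad pd,\quad pcd,\quad tg^2,\quad r\ell^2,\quad uw^2,\quad
sa,\quad rh,\quad r.
\]
The first five are the factors of its prefix $59712$, whose large letters
are $7$ and $9$. They are also the factors of $57612$, which is one of the
words counted by $m_{5,2}$.

\begin{theorem}\label{thm-rec}
For $n\ge1$ and $k\ge0$,
\[
m_{n,k}=p[k]_{c,d}\,m_{n-1,k-1}+\alpha_k\,m_{n-1,k}
+r[k+1]_{h,\ell}\,m_{n-1,k+1}.
\]
\end{theorem}

For instance, $m_{2,1}$ counts the words $13$, $32$, $23$ and $31$. Their
weights $up$, $puw$, $ps$ and $pt$ add up to
$p\,m_{1,0}+\alpha_1m_{1,1}$.

\section{Extensions}\label{sec-ext}

Two stronger known results come from the same argument. Both are proved in
Section~\ref{sec-extproofs}.

\subsection{Arbitrary factors}

Replace the five entries of \eqref{eq-factors} by indeterminates
$p_{\lambda,\mu}$, $u_\lambda$, $t_{\lambda,\mu}$, $s_{\lambda,\mu}$ and
$r_{\lambda,\mu}$, each named after the first letter of the entry it
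replaces. Call the resulting weight $\widehat W$. Put
$p^*_k=\sum_{\lambda+\mu=k-1}p_{\lambda,\mu}$, and define $r^*_k$, $s^*_k$
and $t^*_k$ likewise.

\begin{proposition}[{\cite[Theorem 2.9]{SZ22}}]\label{prop-master}
The series $\sum_{n\ge0}\sum_{\sigma\in\Sn}\widehat W(\sigma)z^n$ is the
continued fraction \eqref{eq-cf} with
\[
\alpha_k=u_k+s^*_k+t^*_k,\qquad \beta_k=p^*_k\,r^*_k.
\]
\end{proposition}

In the language of \cite{Cor07,SZ22}, $\lambda$ counts nestings and $\mu$
counts crossings.

\subsection{Counting cycles}

Let $\st{cyc}(\sigma)$ be the number of cycles of $\sigma$.

\begin{proposition}\label{prop-cycles}
Suppose that $r_{\lambda,\mu}=\rho_{\lambda+\mu}$ depends only on
$\lambda+\mu$. Then
$\sum_{n\ge0}\sum_{\sigma\in\Sn}q^{\st{cyc}(\sigma)}\widehat W(\sigma)z^n$
is the continued fraction \eqref{eq-cf} with
\[
\alpha_k=qu_k+s^*_k+t^*_k,\qquad \beta_k=(q+k-1)\,\rho_{k-1}\,p^*_k.
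\]
\end{proposition}

Up to taking reverse complements, this is due to Deb
\cite[Section 3]{Deb25}. Conjecture 2.3 of \cite{SZ22} corresponds to the
case where $\rho_k$ is constant and $p_{\lambda,\mu}$, $s_{\lambda,\mu}$,
$t_{\lambda,\mu}$ depend only on whether $\lambda=0$.

\section{The Central Recurrence}\label{sec-proof}

\subsection{Preliminaries}\label{sec-prelim}

\begin{lemma}\label{lem-perm}
We have $m_{n,0}=\sum_{\sigma\in\Sn}\wt(\sigma)$.
\end{lemma}

\begin{proof}
A word with no large letters is a permutation $\sigma$. At place $i$, the
used integers are the $\sigma(j)$ with $j<i$, and the free integers in
$[n]$ are the $\sigma(j)$ with $j\ge i$. So an excedance $i$ is linked
exactly when $i$ is used, and an anti-excedance $i$ is linked exactly when
$i$ is free. Thus $p,r,s,t,u$ have the same exponents in $W(\sigma)$ as in
$\wt(\sigma)$.

At an excedance $j$, the numbers $\lambda$ and $\mu$ count the pairs
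$(i,j)$ contributing to $\st{ie}$ and $\st{nie}$, respectively. At an
anti-excedance $i$, they count the pairs $(i,j)$ contributing to
$\st{iae}$ and $\st{niae}$. Each of these pairs is therefore counted at
the place that Definition~\ref{def-stats} tests for being linked. At a
fixed point $j$, the number $\lambda$ counts the pairs $(i,j)$
contributing to $\st{iefp}$. So the other nine exponents agree too.
\end{proof}

\begin{lemma}\label{lem-relabel}
For any set $L$ of $k$ integers greater than $n$, the words of length $n$
whose set of large letters is $L$ have total weight $m_{n,k}$.
\end{lemma}

\begin{proof}
Apply the increasing bijection $[n]\cup L\to[n+k]$ to each letter. The
factors are defined by comparisons among letters and elements of $[n]$.
This map preserves order and fixes every element of $[n]$, so it changes
no factor.
\end{proof}

\subsection{Deleting the last letter}\label{sec-delete}

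\begin{proof}[Proof of Theorem~\ref{thm-rec}]
Let $L=\{n+1,\dots,n+k\}$, and write a word counted by $m_{n,k}$ as
$yx_n$, where $y$ has length $n-1$. Below, ``used'' and ``free'' refer to
place $n$. Let $L'$ be the set of large letters of $y$, that is, its
letters outside $[n-1]$. Since $y$ has $n-1$ distinct letters, exactly
$|L'|$ elements of $[n-1]$ are free. There are five cases:
\[
\begin{array}{cllll}
&\text{last letter}&L'&|L'|&\text{sum of last factors}\\\hline
\text{(i)}&x_n\in L&L\setminus\{x_n\}&k-1&p[k]_{c,d}\\
\text{(ii)}&x_n\in L&(L\setminus\{x_n\})\cup\{n\}&k&s[k]_{a,b}\\
\text{(iii)}&x_n=n&L&k&uw^k\\
\text{(iv)}&x_n\in[n-1]\text{, free}&L&k&t[k]_{f,g}\\
\text{(v)}&x_n\in[n-1]\text{, free}&L\cup\{n\}&k+1&r[k+1]_{h,\ell}
\end{array}
\]
The integer $n$ is used in (ii) and (v), and free in the other cases.
Conversely, any word $y$ and letter $x_n$ as in one of these rows form a
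word counted by $m_{n,k}$. It remains to check that each row contributes
its last entry times $m_{n-1,|L'|}$.

In (i) and (ii), \emph{fix $x_n=n+j$ and sum over $y$}. The used integers
above $n$ are the other elements of $L$, so $(\lambda,\mu)=(k-j,j-1)$ for
every $y$. By Lemma~\ref{lem-relabel}, the words $y$ have total weight
$m_{n-1,|L'|}$ for every $j$. Summing over $1\le j\le k$ gives the claim.

In (iii)--(v), \emph{fix $y$ and sum over $x_n$}. In (iii) we have
$\lambda=k$. In (iv) and (v), if $x_n$ is the $j$th smallest of the $|L'|$
free elements of $[n-1]$, then $(\lambda,\mu)=(j-1,|L'|-j)$. So the last
factors have the stated sum for every $y$, and by
Lemma~\ref{lem-relabel} the words $y$ again have total weight
$m_{n-1,|L'|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G_k=\sum_{n\ge0}m_{n,k}z^n$. By Lemma~\ref{lem-perm} we must show
that $G_0=\cf$. Put $H_0=1$ and $H_k=p[k]_{c,d}\,zG_{k-1}$ for $k\ge1$.
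Since $m_{0,0}=1$ and $m_{0,k}=0$ for $k\ge1$, Theorem~\ref{thm-rec} says
that
\begin{equation}\label{eq-linear}
G_k=H_k+\alpha_kzG_k+r[k+1]_{h,\ell}\,zG_{k+1}\qquad(k\ge0).
\end{equation}
We have $m_{n,k}=0$ for $n<k$, while $m_{k,k}$ is a nonempty sum of
monomials. So $G_k$ and $H_k$ both begin in degree exactly $k$, and
$F_k=G_k/H_k$ is a power series in $z$ over the field of rational
functions in the parameters. Substituting
$G_{k+1}=p[k+1]_{c,d}\,zG_kF_{k+1}$ in \eqref{eq-linear} and dividing by
$H_k$ gives
\[
F_k=1+\alpha_kzF_k+\beta_{k+1}z^2F_kF_{k+1},
\quad\text{that is,}\quad
F_k=\frac1{1-\alpha_kz-\beta_{k+1}z^2F_{k+1}}.
\]
In the first form, these equations determine the coefficients of all the
$F_k$ by induction on the degree. In the second form, they are the
equations satisfied by $\cf$ and its successive tails. Hence
$G_0=F_0=\cf$.
\end{proof}

\subsection{Proofs of the extensions}\label{sec-extproofs}

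\begin{proof}[Proof of Proposition~\ref{prop-master}]
The proofs of Lemma~\ref{lem-relabel} and Theorem~\ref{thm-rec} use only
that a factor is determined by its position in \eqref{eq-factors} and by
$(\lambda,\mu)$. With $\widehat W$ in place of $W$, the sums in rows
(i)--(v) become $p^*_k$, $s^*_k$, $u_k$, $t^*_k$ and $r^*_{k+1}$. The same
division, now with $H_k=p^*_kzG_{k-1}$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cycles}]
View a word as the directed graph with arrows $i\to x_i$. Its components
are paths and cycles, and we multiply the weight by $q$ for each cycle.
Relabeling the large letters gives an isomorphic graph, so
Lemma~\ref{lem-relabel} still holds.

The last arrow $n\to x_n$ closes no cycle in (i) and (ii), where no arrow
leaves $x_n$, or in (iv), where no arrow enters $n$. In (iii) it is a
loop. In (v), the vertex $n$ is the end of a path of $y$. The first vertex
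of that path is a free element of $[n-1]$, and its other vertices are
used. So exactly one of the $k+1$ choices of $x_n$ closes a cycle, and
every choice has factor $\rho_k$. The five sums are now $p^*_k$, $s^*_k$,
$qu_k$, $t^*_k$ and $(q+k)\rho_k$, and we divide as before.
\end{proof}

\subsection{Ties to previous proofs}

The five rows above are the five kinds of step in \cite{BS21}, and the
number of large letters in a prefix is the height of the path there.
Iterating Theorem~\ref{thm-rec} writes $m_{n,0}$ as a sum over labeled
Motzkin paths. Equal sums of monomials can be matched term by term, so the
existence of a weight-preserving bijection is a consequence of our
argument.

The proof in \cite{BS21} has to establish that bijection first. It studies
chains of excedances to show that the path is a Motzkin path and to
determine its heights. It proves injectivity by an inductive
reconstruction, applied once to excedances and once to anti-excedances. It
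then obtains surjectivity from the known continued fraction for
$\sum n!\,z^n$, and concludes by Flajolet's theorem. Sokal and Zeng
\cite[Section 6.1]{SZ22} instead construct the inverse map, recovering the
excedances and the anti-excedances separately from inversion tables. Here
nothing has to be reconstructed. The analysis of heights reduces to the
remark that a word of length $n$ with $k$ large letters omits $k$ elements
of $[n]$, and the continued fraction for $\sum n!\,z^n$ comes out as a
special case.

The closest earlier argument in spirit is Biane's \cite{Bia93}, especially
in the pictorial form given by Elizalde \cite{Eli17}, which also builds a
permutation in one pass. There an excedance $j$ is left open until step
$\sigma(j)$. An inversion $i<j<\sigma(j)<\sigma(i)$ is therefore detected
at $\sigma(j)$, whereas Theorem~\ref{thm-main} weights it by the type of
$j$. The distinction matters: in $35412$ the only such inversion has
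$j=3$, a linked excedance, while $\sigma(j)=4$ is an anti-excedance. So
that construction does not directly give the fourteen statistics. Our
words carry the value $x_j$ from place $j$ on, and
Lemma~\ref{lem-relabel} lets them do so without adding an index to the
recurrence.

Erasing the large letters of a word leaves a partial permutation, or
Laguerre digraph. These objects have been used to interpret particular
Stieltjes tableaux in \cite{DDPS23,DS23,DZ24}. A word retains in addition
the relative order of its large letters, which the factor at an excedance
needs. Keeping pending arcs in the order of their future endpoints is also
the idea behind the juggling cards of Ehrenborg and Readdy \cite{ER96}.
Finally, counting cycles by singling out the choice that closes one is
borrowed from \cite{Eli17,Deb25}.

\end{document}
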